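\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Mutual algebraicity, blocks, and finite satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\abar{\bar{a}}
\def\bbar{\bar{b}}
\def\cbar{\bar{c}}
\def\dbar{\bar{d}}
\def\xbar{\bar{x}}
\def\ybar{\bar{y}}
\def\zbar{\bar{z}}
\def\phi{\varphi}
\def\C{\mathfrak{C}}
\def\MA{\mathcal{MA}}
\def\tp{\mathrm{tp}}
\def\acl{\mathrm{acl}}
\def\bp{\noindent{\bf Proof.}\quad}
\def\ep{\hfill$\Box$\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Laskowski's theorem identifying the mutually algebraic
theories with the weakly minimal, trivial theories, and with the theories whose
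models cannot be given the finite cover property by naming a subset.
The proof needs only compactness and the basic calculus of forking.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main result of Laskowski's
paper \cite{L13}, which is Theorem~3.3 there and Theorem~\ref{main} here.
It says that four conditions on a possibly incomplete theory coincide: its models are
mutually algebraic; they stay so when mutually algebraic relations are added;
no expansion by a unary predicate has the finite cover property; and the theory of
each infinite model is weakly minimal and trivial.

The proof in \cite{L13} draws on several substantial results. One implication is
quoted from the quantifier elimination theorem of \cite{L09}.
Another depends on Shelah's reduction of the finite cover property to formulas in one
variable \cite[II.4.4]{Shc}. A third uses Shelah's theorem that unstable theories have
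the finite cover property, and then constructs two different predicates, one for weak
minimality and one for triviality. The latter construction extends work of
Baizhanov and Baldwin \cite{BB} and involves minimal types, multiplicity and weight.
Further characterizations have since been found \cite{LT,BLfew}, but the later papers
that we know, including \cite{BLcell,BLworst}, quote the theorem rather than reprove it.

We use none of these results. The savings come from three places.
First, by Lemma~\ref{criterion}, a structure is mutually algebraic just when the type of a
tuple over it is determined by the types of the tuple's interalgebraic blocks.
This lets stationarity take the place of \cite{L09}, and lets one back-and-forth step take
the place of the inclusion--exclusion analysis in \cite[2.4--2.7]{L13}.
(The finer syntactic conclusion of \cite{L09} is not part of the theorem, and we do not recover it.)
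Second, Proposition~\ref{nfcp} rules out the finite cover property in any number of variables
by a direct induction. Third, Proposition~\ref{predicate} builds a single predicate,
with no stability assumption, from a shortest tuple whose type is not finitely satisfiable
although algebraic closure presents no obstacle. Stability, weak minimality and triviality
can all be read off from it.

Several of the ingredients have precedents. Lemma~\ref{criterion} builds on the link between
mutual algebraicity and algebraic closure in \cite[Lemma~2.3]{L13}. Blocks correspond to the
components of \cite[Section~4]{L13}; see also \cite[Section~6]{BS} and the decompositions of
tuples in \cite{LT}. Braunfeld and Laskowski \cite{BLfew} use independence of the components
to show that they determine types. In \cite{L13} and \cite{BLfew} these facts about components
are consequences of the theorem, whereas here they serve to prove it.
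The device of placing $i$ points in the $i$th of a sequence of conjugate definable sets is
taken from the proof of weak minimality in \cite{L13}. Finitely satisfiable sequences were
used to study unary expansions by Shelah \cite{ShHanf} and by Braunfeld and Laskowski \cite{BLnip}.

\section{The blocks of a tuple}

We start with the definitions from \cite{L13}.

\begin{Definition}\label{ma}
{\em Let $M$ be an $L$-structure and let $n\ge 1$. A set $X\subseteq M^n$ is
{\em mutually algebraic\/} if, for some $K\in\omega$, each of the $n$ coordinate maps $X\to M$
is at most $K$-to-one. Write $\MA(M)$ for the set of $L(M)$-formulas $\theta(\zbar)$ that
define a mutually algebraic subset of $M^{\lg(\zbar)}$. Write $\MA^*(M)$ for the set of
$L(M)$-formulas $\phi(\zbar)$ that are equivalent in $M$ to a boolean combination of members
of $\MA(M)$, each in some subtuple of $\zbar$. (The constants `true' and `false' count as
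boolean combinations.) The structure $M$ is {\em mutually algebraic\/} if $\MA^*(M)$ contains
all $L(M)$-formulas.}
\end{Definition}

In \cite{L13} the bound is imposed on the projection to every nonempty proper set of
coordinates, which is clearly the same condition. All subsets of $M^1$ are mutually algebraic.

For the rest of this section $M$ is an arbitrary infinite structure. Types and algebraic
closures are computed in a large, sufficiently saturated and homogeneous $\C\succeq M$.
Tuples are finite, parameter sets and submodels are small, and $AB$ stands for $A\cup B$.

\begin{Definition}
{\em For $a,b\in\C$, put $a\approx b$ if $\acl(Ma)=\acl(Mb)$. This equivalence relation
partitions any tuple into subtuples, its {\em blocks}. For tuples of equal length, put
$\cbar\sim\dbar$ if their blocks occupy the same sets of positions and corresponding blocks
have the same type over $M$.}
\end{Definition}

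\begin{Lemma}\label{criterion}
An $L(M)$-formula $\phi(\zbar)$ belongs to $\MA^*(M)$ if and only if
$\C\models\phi(\cbar)\leftrightarrow\phi(\dbar)$ whenever $\cbar\sim\dbar$.
Hence $M$ is mutually algebraic if and only if $\cbar\sim\dbar$ implies
$\tp(\cbar/M)=\tp(\dbar/M)$.
\end{Lemma}

\bp Since $\MA^*(M)$ is closed under boolean combinations, by compactness it is enough to
show that $\cbar\sim\dbar$ exactly when $\cbar$ and $\dbar$ satisfy the same formulas
of $\MA^*(M)$.

Suppose $\cbar\sim\dbar$. If a subtuple of $\cbar$ satisfies some $\theta\in\MA(M)$, then its
entries are interalgebraic over $M$. So it lies within one block, and the corresponding
subtuple of $\dbar$ satisfies $\theta$ too. By symmetry, $\cbar$ and $\dbar$ agree on $\MA^*(M)$.

Conversely, suppose they agree on $\MA^*(M)$. Let $\cbar'$ be a block of $\cbar$, let
$p(z_1,\dots,z_r)$ be its type over $M$, and let $\dbar'$ be the corresponding subtuple of $\dbar$.
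For each $i\le r$, the block is algebraic over $M$ and its $i$th entry, so some $\delta_i\in p$ has
only finitely many solutions, say $K_i$, with that entry in position $i$.
Conjoin to $\delta_i$ the formula saying that $\delta_i$ has at most $K_i$ solutions with
$i$th entry $z_i$. Then for every $\chi\in p$, the formula $\chi\wedge\bigwedge_i\delta_i$
lies in $p\cap\MA(M)$, so it holds of $\dbar'$. Thus $\dbar'$ realizes $p$, and in particular
it lies within a block of $\dbar$. By symmetry the two partitions are equal, so $\cbar\sim\dbar$.
\ep

\begin{Proposition}\label{exists}
If $\phi(\zbar,x)\in\MA^*(M)$, then $\exists x\,\phi(\zbar,x)\in\MA^*(M)$.
\end{Proposition}

\bp By Lemma~\ref{criterion} it suffices, given $\cbar\sim\dbar$ and $a\in\C$, to find
$a'$ with $\cbar a\sim\dbar a'$. If $a$ is $\approx$-equivalent to the entries of a block
$\cbar'$ of $\cbar$, let $\dbar'$ be the corresponding block of $\dbar$ and choose $a'$ with
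$\tp(\dbar'a'/M)=\tp(\cbar'a/M)$. Otherwise, we need a realization $a'$ of $\tp(a/M)$ that is
$\approx$-equivalent to no entry of $\dbar$. If $a\notin M$, this type is non-algebraic, and we
take $a'\notin\acl(M\dbar)$. If $a\in M$, then $\cbar$ has no entry in $M$, so neither does
$\dbar$, and we take $a'=a$.
\ep

Given a formula $\phi(\xbar;\ybar)$ and a finite set $B$ of $\ybar$-tuples, put
$\phi_B(\xbar):=\bigwedge_{\bbar\in B}\phi(\xbar,\bbar)$. A complete theory has {\em nfcp\/}
(it lacks the finite cover property) if for each $\phi(\xbar;\ybar)$ there is a $k$ such that,
whenever $\phi_B$ has no solution, there is $B'\subseteq B$ of size at most $k$ for which
$\phi_{B'}$ has no solution. For each size of $B$ this is a first-order statement,
so it may be checked in a single model.

\begin{Proposition}\label{nfcp}
If $M$ is mutually algebraic, then $Th(M)$ has nfcp.
\end{Proposition}

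\bp We work inside $M$, and say that a tuple {\em meets\/} a set if one of its entries lies in
that set. We find a bound for every $\phi(\xbar;\ybar)$ by induction on $n=\lg(\xbar)$.
For $n=0$, take $k=1$.

Let $n\ge 1$. Write $\phi$ as a boolean combination of formulas from $\MA(M)$, and call one
of these {\em mixed\/} if it has variables from both $\xbar$ and $\ybar$. Once a tuple $\bbar$ is
substituted for $\ybar$, each mixed formula has boundedly many solutions in its remaining variables.
So the set $N(\bbar)$ of all entries of these solutions has size at most some $K$ independent
of $\bbar$. Obtain $\psi_{\bbar}(\xbar)$ from $\phi$ by replacing each mixed formula by `false'
and each formula in variables from $\ybar$ alone by its truth value at $\bbar$. Then
\begin{equation}
\phi(\abar,\bbar)\leftrightarrow\psi_{\bbar}(\abar)
\quad\text{whenever $\abar$ does not meet $N(\bbar)$.}\tag{$*$}
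\end{equation}
Only finitely many formulas, say $m$, occur as some $\psi_{\bbar}$. Hence there is an $\ell$ such
that, for each conjunction $\Psi$ of them, if all solutions of $\Psi$ meet one finite set, then
they all meet one set of size at most $\ell$.

Now suppose $\phi_B$ has no solution, and let $\Psi:=\bigwedge_{\bbar\in B}\psi_{\bbar}$.
By $(*)$, all solutions of $\Psi$ meet the finite set $\bigcup_{\bbar\in B}N(\bbar)$, so they
all meet some $F_0$ of size at most $\ell$. Choose $B_0\subseteq B$ of size at most $m$ that
gives the same formulas $\psi_{\bbar}$ as $B$ does. By $(*)$ again, every solution of $\phi_{B_0}$ meets
$$F:=F_0\cup\bigcup_{\bbar\in B_0}N(\bbar).$$
By induction, there is a common bound $k'$ for the $n$ formulas obtained from $\phi$ by counting one
$x_i$ among the parameter variables. So for each $i\le n$ and $c\in F$ there is $B_{i,c}\subseteq B$
of size at most $k'$ such that $\phi_{B_{i,c}}$ has no solution with $x_i=c$.
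Let $B'$ be the union of $B_0$ and all the $B_{i,c}$. Then $\phi_{B'}$ has no solution, and
$|B'|\le m+n(\ell+mK)k'$.
\ep

\section{Proving the characterization}

Here are the remaining terms that appear in the theorem, again as in \cite{L13}.

\begin{Definition}
{\em Let $T$ be complete and stable, with infinite models. Call $T$ {\em weakly minimal\/} if a
1-type has no non-algebraic forking extension. Call $T$ {\em trivial\/} if any three elements that
are pairwise independent over a set are independent over that set.}
\end{Definition}

We use only the following facts about forking in stable theories; see \cite[Chapters 7 and 8]{TZ}.
Independence is invariant, symmetric, monotone and transitive, and non-forking extensions exist.
If $A$ and $B$ are independent over $D$, then so are $\acl(DA)$ and $\acl(DB)$, and these two sets
intersect in $\acl(D)$. Types over a model $M$ are stationary, and a type that is finitely
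satisfiable in $M$ does not fork over $M$.

The next two results do not involve forking, and hold for any infinite $M\preceq\C$.
Write $A\perp B$ if $A\cap\acl(MB)\subseteq M$. This is a condition on each element of $A$
separately. Recall that $\tp(A/MB)$ is {\em finitely satisfiable in $M$\/} if every
$L(MB)$-formula that holds of a tuple from $A$ has a solution in $M$. The Lemma is standard.

\begin{Lemma}\label{coheir}
\begin{enumerate}
\item For every tuple $\cbar$ and set $B$, there is $\cbar'$ realizing $\tp(\cbar/M)$ such that
$\tp(\cbar'/MB)$ is finitely satisfiable in $M$.
\item If $\tp(\bbar/MA)$ is finitely satisfiable in $M$, then $A\perp\bbar$.
\end{enumerate}
\end{Lemma}

\bp (1) Add to $\tp(\cbar/M)$ the negations of all $L(MB)$-formulas with no solution in $M$.
Each finite part of the resulting set has a solution in $M$. Let $\cbar'$ realize the whole set.

(2) Let $a\in A\cap\acl(M\bbar)$. Then $\bbar$ satisfies
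$\delta(a,\ybar)\wedge\exists^{\le k}x\,\delta(x,\ybar)$ for some $L(M)$-formula $\delta$ and
some $k$. So does a tuple from $M$, whence $a\in\acl(M)=M$.
\ep

\begin{Proposition}\label{predicate}
Suppose that $Th(\C,A)$ has nfcp for every countable $A\subseteq\C$. Then $\abar\perp B$ implies
that $\tp(\abar/MB)$ is finitely satisfiable in $M$.
\end{Proposition}

\bp If not, take a counterexample $\abar,B$ with $n=\lg(\abar)$ as small as possible. Choose an
$L$-formula $\phi$ and $\bbar$ from $MB$ such that $\phi(\xbar,\bbar)$ holds of $\abar$ but has no
solution in $M$. Some entry of $\abar$ lies outside $M$, hence outside $\acl(M\bbar)$.
So $\tp(\abar/M\bbar)$ has infinitely many realizations. For each $i\in\omega$, the entries of $i$ of
them form a finite set $A_i'$ with $A'_i\perp\bbar$. By Lemma~\ref{coheir}(1), we can recursively
choose a conjugate $(A_i,\bbar_i)$ of $(A'_i,\bbar)$ over $M$ such that
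\begin{equation}
\tp\Big(A_i\bbar_i\Big/M\cup\bigcup_{j<i}A_j\bbar_j\Big)
\text{ is finitely satisfiable in $M$.}\tag{$**$}
\end{equation}
Then $A_i\perp\bbar_i$, and $\phi(\xbar,\bbar_i)$ has at least $i$ solutions in $A_i$ but none in $M$.
Put $A:=\bigcup_{j\in\omega}A_j$ and $A_{\le i}:=\bigcup_{j\le i}A_j$.
By $(**)$ and Lemma~\ref{coheir}(2), we also have $A_j\perp\bbar_i$ for $j<i$. So $A_{\le i}\perp\bbar_i$.

We claim that every solution of $\phi(\xbar,\bbar_i)$ in $A$ lies in the finite set $A_{\le i}$.
Suppose that some solution does not, and let $j>i$ be least such that it lies in $A_{\le j}$.
By $(**)$, we can replace its entries from $A_j\setminus A_{\le j-1}$ by elements of $M$ and still have a
solution. Do the same for $j-1,\dots,i+1$ in turn. We reach a solution consisting of at least one entry
from $M$, together with a (possibly empty) tuple $\cbar$ from $A_{\le i}$. As $\cbar\perp\bbar_i$ and
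$\lg(\cbar)<n$, the choice of $n$ implies that $\tp(\cbar/M\bbar_i)$ is finitely satisfiable in $M$.
So $\cbar$ can be replaced by a tuple from $M$ as well. This gives a solution of $\phi(\xbar,\bbar_i)$ in $M$,
a contradiction that proves the claim.

Let $P$ name $A$, and let $\chi(\xbar,\ybar):=\phi(\xbar,\ybar)\wedge\bigwedge_{s\le n}P(x_s)$.
By the claim, the solution set $X_i$ of $\chi(\xbar,\bbar_i)$ in $(\C,A)$ is finite, and $|X_i|\ge i$.
For $i\ge 1$, the formulas
$$\chi(\xbar,\bbar_i)\wedge\xbar\neq\cbar\qquad(\cbar\in X_i)$$
have no common solution, while every proper subset of them has one.
Thus $\chi(\xbar,\ybar)\wedge\xbar\neq\zbar$ has the finite cover property, contrary to our hypothesis.
\ep

An expansion of a structure is called a {\em mutually algebraic expansion\/} if its new symbols,
of which there may be any number, are relation symbols naming mutually algebraic sets.

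\begin{Theorem}[Laskowski]\label{main}
For a theory $T$, not necessarily complete, these conditions are equivalent:
\begin{enumerate}
\item All models of $T$ are mutually algebraic;
\item All mutually algebraic expansions of models of $T$ are mutually algebraic structures;
\item Whenever $M\models T$ and $A\subseteq M$, the theory of $(M,A)$ has nfcp;
\item Each completion of $T$ with an infinite model is weakly minimal and trivial.
\end{enumerate}
\end{Theorem}

\bp Every finite structure is mutually algebraic and its theory has nfcp, so only infinite
models need attention.

$(1)\Rightarrow(2)$ Let $M^+$ be a mutually algebraic expansion of $M\models T$.
Then $\MA^*(M^+)$ contains every $L(M)$-formula by (1), and it contains $R(\zbar)$ for each new
symbol $R$ and each tuple $\zbar$ of distinct variables. Since $R(\bar t)$ is equivalent to
$\exists\zbar(\zbar=\bar t\wedge R(\zbar))$ for terms $\bar t$, every formula over $M^+$ is
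equivalent to one built from these by boolean operations and existential quantifiers.
Now apply Proposition~\ref{exists} to $M^+$.

$(2)\Rightarrow(3)$ The structure $(M,A)$ is a mutually algebraic expansion of $M$, so
Proposition~\ref{nfcp} applies to it.

$(3)\Rightarrow(4)$ Fix a completion of $T$ with infinite models, and let $\C$ be its monster model.
By (3), Proposition~\ref{predicate} applies over every small $M\preceq\C$.
In particular, if $M\preceq N\preceq\C$, then each 1-type over $N$ that is not realized in $N$ is
finitely satisfiable in $M$, and so is the average type of an ultrafilter on $M$. Hence
$|S_1(N)|\le |N|+2^{2^{|M|}}$. Fixing $M$ and letting $N$ vary, we see that $Th(\C)$ is stable.
Next we show:
\begin{equation}
\text{If no entry of $\abar$ lies in $\acl(B)$, then $\tp(\abar/B)$ does not fork over $\emptyset$.}
\tag{$\dagger$}
\end{equation}
Choose a model $M$ that is independent from $\abar B$ over $\emptyset$. Then $M$ is independent from
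$\abar$ over $B$, so no entry of $\abar$ lies in $\acl(MB)$. By Proposition~\ref{predicate},
$\tp(\abar/MB)$ does not fork over $M$. As $\tp(\abar/M)$ does not fork over $\emptyset$,
transitivity gives $(\dagger)$.

Weak minimality follows from $(\dagger)$ for single elements, and triviality follows from $(\dagger)$
for pairs. Indeed, let $a,b,c$ be pairwise independent over $D$. We must show that $ab$ is independent
from $c$ over $D$. This is immediate if $a$ or $b$ lies in $\acl(D)$. If neither does, then neither lies
in $\acl(Dc)$, and $(\dagger)$ applies to $\tp(ab/Dc)$.

$(4)\Rightarrow(1)$ Let $M\models T$ be infinite and work in $\C\succeq M$. We first recall why
elements $e_1,\dots,e_k$ that are pairwise independent over a set $D$ are independent over $D$.
By triviality, $e_2,\dots,e_k$ are pairwise independent over $De_1$, so by induction on $k$ they are
independent over $De_1$. Thus for $j\ge 2$, the type $\tp(e_j/De_1\dots e_{j-1})$ does not fork over
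$De_1$, and hence, by transitivity, it does not fork over $D$.

Now let $\cbar$ be any tuple, with blocks $\cbar_1,\dots,\cbar_k$, and pick an entry $e_i$ of each $\cbar_i$.
By weak minimality and symmetry, two elements that are dependent over $M$ are $\approx$-equivalent.
So the $e_i$ are pairwise independent, and therefore independent, over $M$.
Since $\cbar_i\subseteq\acl(Me_i)$, the blocks are independent over $M$. By stationarity,
$\tp(\cbar_1\dots\cbar_k/M)$ is determined by the types $\tp(\cbar_i/M)$. That is, $\cbar\sim\dbar$
implies $\tp(\cbar/M)=\tp(\dbar/M)$, and $M$ is mutually algebraic by Lemma~\ref{criterion}.
\ep

The argument passes through two other conditions, which may be added to the list.

\begin{Corollary}
Each of the following is equivalent to the conditions of Theorem~\ref{main}:
\begin{enumerate}
\setcounter{enumi}{4}
\item Whenever $M\models T$ and $A\subseteq M$, no formula $\chi(\xbar,\ybar)$ has instances that define
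arbitrarily large finite sets in $(M,A)$;
\item Whenever $M\models T$ is infinite and $\abar,B$ from an elementary extension satisfy
$\abar\cap\acl(MB)\subseteq M$, the type $\tp(\abar/MB)$ is finitely satisfiable in $M$.
\end{enumerate}
\end{Corollary}

\bp The last paragraph of the proof of Proposition~\ref{predicate} shows $(3)\Rightarrow(5)$, and the
construction preceding it shows $(5)\Rightarrow(6)$. The proof of $(3)\Rightarrow(4)$ used only (6).
\ep

\end{document}
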